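\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\msd}{\mathscr{D}}\newcommand{\msf}{\mathscr{F}}
\newcommand{\msl}{\mathscr{L}}\newcommand{\msp}{\mathscr{P}}
\newcommand{\mst}{\mathscr{T}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rs}{{\mathrm{rs}}}\newcommand{\reg}{{\mathrm{reg}}}
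\newcommand{\el}{{\mathrm{ell}}}
\newcommand{\bs}{\backslash}\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the infinitesimal local trace formula]{A short proof of the local trace formula for $p$-adic infinitesimal symmetric spaces of Guo-Jacquet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's invariant local trace formula for the tangent spaces of the Guo-Jacquet symmetric spaces over a $p$-adic field. It covers both families of symmetric pairs and all test functions. The Fourier transform of a weighted orbital integral is written as a limit of oscillatory integrals which are visibly symmetric in their two variables. This symmetry gives first the local integrability of the limit and then the trace formula. The noninvariant local trace formula is recovered on the way.
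\end{abstract}

\maketitle
\tableofcontents


\section{\textbf{Introduction}}

Guo and Jacquet \cite{Guo} proposed to relate linear periods on $GL_{2n}$ to periods on its inner forms by comparing two relative trace formulae; see \cite{CL} for recent progress on the global side. After passing to tangent spaces, the regular semi-simple terms of these formulae are weighted orbital integrals. The local harmonic analysis needed to compare them was developed by Li \cite{Li} and applied in \cite{Li2}. The main result of \cite{Li} is an invariant local trace formula, analogous to that of Waldspurger \cite{Wa} for Lie algebras.

Li's proof starts from the boundedness of normalised orbital integrals, which is due to Zhang \cite{Zh} for some of the pairs and is extended by descent to the others. Arthur's truncation \cite{Ar2} then gives a noninvariant trace formula. Combined with Howe's finiteness, this formula shows that Fourier transforms of weighted orbital integrals are functions. An induction with splitting formulae and a limit argument lead to the invariant formula. The symmetry of the kernel of the Fourier transform comes last, as a corollary \cite[Corollary 9.3]{Li}. We show that the proof becomes much shorter if one begins with this symmetry.

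Let $E/F$ be a quadratic extension of $p$-adic fields and $D$ a central division algebra over $F$. In the first case, $G=GL_{2n}(D)$, $H=GL_n(D)\times GL_n(D)$, and $\eta$ is the character of $H$ obtained by composing the reduced norm with the quadratic character of $E/F$. In the second case, written $(G',H')$ in \cite{Li}, $G$ is the unit group of a central simple $F$-algebra containing $E$, $H$ is the centraliser of $E$, and $\eta=1$. We treat the two cases together. Let $\fs$ be the tangent space of $G/H$ and $\fs_\rs$ its regular semi-simple locus. We abbreviate the sum in the Weyl integration formula to
\begin{equation}\label{gamma}
 \int_\Gamma \varphi(X)\,dX:=\sum_{M\in\msl}\frac{|W^M|}{|W^G|}\sum_{\fc\in\mst_\el(\fm\cap\fs)}|W(M_H,\fc)|^{-1}\int_{\fc_\reg}\varphi(X)\,dX .
\end{equation}
Here $M$ runs over Levi subgroups and $\fc$ over $M$-elliptic Cartan subspaces (see Section \ref{secpairs}). Thus each $X\in\Gamma$ comes with a Levi subgroup $M(X)$. Put $\varepsilon_M:=(-1)^{\dim(A_M/A_G)}$. The argument is arranged as follows.

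Section \ref{secnot} collects some facts about polynomials and polytopes. In Section \ref{secpairs}, we prove by a count over the Cartan decomposition that normalised orbital integrals are square-integrable on $\Gamma$, even with logarithmic factors. This replaces their boundedness. The comparison of volumes involved is the one underlying the temperedness criterion of Benoist-Kobayashi \cite{BK}. Section \ref{secwoi} recalls the weighted orbital integrals $J_M^G(X,f)$.

In Section \ref{secnoninv}, we construct compactly supported functions $u_T$ on $A_G\bs H$ whose integrals over the split tori $A_G\bs A_M$ are, up to sign, \emph{equal} to Arthur's weights once $T$ is large. There is then no error term to estimate and no constant term to extract. The following result of \cite[Theorems 5.3 and 5.12]{Li}, in which $J^G$ is defined by \eqref{defJ}, is an immediate consequence.

\begin{thm}[see Theorem \ref{noninv}]
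For $f,f'\in\CC_c^\infty(\fs)$, one has $J^G(f,\hat{f'})=J^G(\hat f,f')$.
\end{thm}

The functions $u_T$ are linear combinations of truncation functions of Arthur's type. The description of these by lattice points in polytopes goes back to Arthur \cite{Ar2} and, in exact form for split groups, to Kottwitz \cite{Ko}. We obtain it from minors of matrices. We pass from lattice points to volumes by an end correction in the spirit of the Euler-Maclaurin formula (cf. \cite{BV}).

In Section \ref{sechowe}, we prove Howe's finiteness. We use the contraction argument of Howe \cite{Ho} and Waldspurger \cite{Wa}, but on the Fourier side, where an elementary lemma on non-stationary phase suffices.

Section \ref{secrep} contains the central step. For $X,Y\in\fs_\rs$, set
\begin{equation}\label{defPhi}
 \Phi_T(X,Y):=|D^\fs(X)|^{1/2}|D^\fs(Y)|^{1/2}\int_{A_G\bs H}u_T(x)\eta(x)\Psi(\langle x^{-1}Xx,Y\rangle)\,dx .
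\end{equation}

\begin{prop}[see Proposition \ref{repr}]
The limit $\Phi:=\lim_{T\to\infty}\Phi_T$ exists and is symmetric. If $X$ is $M$-elliptic and $f\in\CC_c^\infty(\fs)$, then
$$ J_M^G(X,\hat f)=\varepsilon_M\int_\fs f(Y)\Phi(X,Y)|D^\fs(Y)|^{-1/2}dY . $$
\end{prop}

Indeed, the integral \eqref{defPhi} can be read in two ways. Along the orbit of $X$, it is the Fourier transform of a truncated orbital measure. Along the orbit of $Y$, it is a truncated orbital integral of a fixed function, and this gives a bound independent of $T$. The averaging over a compact subgroup used here is the device behind the integral formulae of Harish-Chandra \cite{HC} and Huntsinger \cite[Appendix A]{AD}, and the passage to the limit is modelled on the treatment of supercuspidal characters in \cite{HC}. For groups and Lie algebras without weights, Tsai \cite{Ts} has a different short proof of local integrability, based on local character expansions.

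In Section \ref{secinv}, we recall the $\eta$-invariant distributions $I_M^G(X,\cdot)$ and express them in terms of $\Phi$. This step and Proposition \ref{woi}.2) are the standard formal arguments of \cite{Ar1,Wa,Li}, and are included with proofs for completeness. In Section \ref{sectf}, we deduce from Fubini's theorem the main result of \cite[Theorems 9.1 and 9.4]{Li}. Put
\begin{equation}\label{defI}
 I^G(f,f'):=\int_\Gamma\varepsilon_{M(X)}\,I_{M(X)}^G(X,\hat f)\,I_G^G(X,f')\,dX .
\end{equation}

\begin{thm}[see Theorem \ref{inv}]
For $f,f'\in\CC_c^\infty(\fs)$, the integral \eqref{defI} converges absolutely and
$$ I^G(f,f')=I^G(f',f). $$
\end{thm}

No result of \cite{Li} is assumed. Besides the basic structure theory of $p$-adic division algebras and their general linear groups, we quote the Weyl integration formula, the formal properties of Arthur's weights, and the theorems of Edmonds and Brion on polytopes. We do not use Arthur's geometric lemma, splitting or descent formulae for the weights, semi-simple descent, the Jacobson-Morozov theorem or the submersion principle. The invariant formula is proved without the noninvariant one. Some auxiliary results of \cite{Li} become unnecessary and are not reproved, such as the pointwise logarithmic bounds, representability at non-elliptic $X$ and the vanishing at infinity. Remark \ref{norm} explains our reading of two normalisations in \cite{Li}.


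\section{\textbf{Notation and preliminaries}}\label{secnot}

\subsection{Fields}
Throughout, $F$ is a finite extension of $\mathbb Q_p$ for an arbitrary prime $p$. It has ring of integers $\CO$, uniformiser $\varpi$ and absolute value $|\varpi|=q^{-1}$, which we extend to $\ov F$. We fix a nontrivial continuous unitary character $\Psi$ of $F$. Algebraic groups are identified with their $F$-points. The notation $A\ll B$, or $A=O(B)$, means that $|A|\leq CB$ for a constant $C$.

\subsection{Polynomials}
For a polynomial $p$, let $|p|$ be the largest absolute value of its coefficients.

\begin{lem}\label{poly}
Fix $m$, $d$ and $N\geq1$. As $p$ runs over the nonzero polynomials of degree $\leq d$ on $F^m$, the functions $t\mapsto\log(|p|/|p(t)|)$ are bounded in $L^N(\CO^m)$.
\end{lem}

\begin{proof}
Let $m=1$. By Gauss's lemma, the function is the sum of $-\log|t-\alpha|$ over the roots $\alpha$ with $|\alpha|\leq1$. Each term is bounded in $L^N$, since $\vol\{t\in\CO:|t-\alpha|\leq\epsilon\}\leq\epsilon\,\vol(\CO)$. In general, write $t=(t',t_m)$, and let $p_0(t')$ be the coefficient of a power of $t_m$ with $|p_0|=|p|$. Then
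$$ 0\leq\log\frac{|p|}{|p(t)|}\leq\log\frac{|p_0|}{|p_0(t')|}+\log\frac{|p(t',\cdot)|}{|p(t)|}, $$
and we conclude by induction on $m$.
\end{proof}

\subsection{Polytopes}\label{polytopes}
Let $(b_I)$ be real numbers indexed by the subsets of $[r]:=\{1,\dots,r\}$, with $b_\emptyset=b_{[r]}=0$ and
\begin{equation}\label{submod}
 b_I+b_J>b_{I\cup J}+b_{I\cap J}\quad\text{whenever } I\not\subseteq J\text{ and }J\not\subseteq I .
\end{equation}
The inequalities $\sum_{i\in I}w_i\leq b_I$ define a polytope in the hyperplane $\sum w_i=0$ of $\BR^r$. By Edmonds' theorem \cite{Ed}, its vertices are the points where equality holds along a maximal chain $\emptyset\subsetneq I_1\subsetneq\dots\subsetneq I_{r-1}\subsetneq[r]$. By \eqref{submod}, equality cannot hold at one point of the polytope for two incomparable sets. So the tangent cone at a vertex is cut out by the inequalities of its chain.

Brion's formula \cite{Br,BHS} states that, for a rational polytope, the sum of $e^{\lambda(h)}$ over its lattice points $h$ equals the sum of the corresponding series for the tangent cones at its vertices. Each series is continued meromorphically in the linear form $\lambda$.


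\section{\textbf{Symmetric pairs}}\label{secpairs}

\subsection{A common description of the two cases}
In the first case, put $B:=\Mat_2(D)$, let $\Delta:=D\times D$ be its diagonal, and let $\tau:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In the second case, the theorems of Wedderburn and Skolem-Noether allow us to write the algebra as $\Mat_n(B)$ with $E\subseteq B$. Here $B$ is either a division algebra of even degree or the algebra of $2\times2$ matrices over one of odd degree. The centraliser $\Delta$ of $E$ in $B$ is then a division algebra, and we choose $\tau\in B^\times$ inducing the nontrivial automorphism of $E$. In both cases $B=\Delta\oplus\Delta\tau$, the element $\tau$ normalises $\Delta$ and its maximal order $\CO_\Delta$, and
$$ \fg=\Mat_n(B)=\fh\oplus\fs,\qquad\fh=\Mat_n(\Delta),\qquad\fs=\fh\tau,\qquad G=\fg^\times,\qquad H=\fh^\times . $$
Let $\vartheta$ be the automorphism of the algebra $\fg$ which is $1$ on $\fh$ and $-1$ on $\fs$. Put $\fh_\CO:=\Mat_n(\CO_\Delta)$ and $K:=\fh_\CO^\times$. Integrals over $K$ use the Haar measure of mass one.

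Let $\|\cdot\|$ be the sup norm on $\fg$ with respect to $\CO$-bases of $\fh_\CO$ and $\fh_\CO\tau$. Multiplication by an element of $\fh_\CO$ on either side does not increase it. A \emph{ball} is a set $\{Z\in\fs:\|Z\|\leq q^j\}$. For $x\in H$, put $\sigma(x):=1+\log_q\max\{\|x\|,\|x^{-1}\|\}$.

The form $\langle X,Y\rangle:=\mathrm{Trd}(XY)$ is non-degenerate on $\fh$ and on $\fs$. We give $\fs$ the self-dual measure. For $f\in\CC_c^\infty(\fs)$ and $y\in H$, put
$$ \hat f(X):=\int_\fs f(Y)\Psi(\langle X,Y\rangle)\,dY,\qquad f^y(X):=f(yXy^{-1}). $$
These two operations commute.

\subsection{Levi subgroups}
A partition of the set $[n]$ into blocks of sizes $n_1,\dots,n_r$ gives diagonal idempotents $p_1,\dots,p_r\in\fh$. Their centraliser in $G$ is $M=\prod GL_{n_i}(B)$. Let $\msl$ be the set of these groups, and $\msl(M)$ the set of those containing $M$. In \cite{Li}, they are the $\omega$-stable Levi subgroups in the first case and the groups $\widetilde{M'}$ in the second. Put $M_H:=M\cap H$ and $|W^M|:=\prod n_i!$, and let $A_M:=\sum F^\times p_i$. We fix a Haar measure on $M_H$, and give volume one to the maximal compact subgroup of $A_M$.

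The pair $(M,M_H)$ is a product of pairs of the same kind as $(G,H)$. Every definition below therefore has an analogue for $M$, marked by a superscript.

\subsection{The Weyl integration formula}\label{secweyl}
Let $d^2=\dim\fg$. Over $\ov F$ the pair becomes $(GL_d,GL_{d/2}\times GL_{d/2})$. The set $\fs_\rs$ consists of the $X\in\fs$ whose eigenvalues $\lambda_1,\dots,\lambda_d$ are distinct. These come in pairs $\pm\lambda$, so $X$ is invertible. Put
$$ |D^\fs(X)|:=\prod_{i<j}|\lambda_i-\lambda_j|,\qquad\ell(X):=1+\big|\log|D^\fs(X)|\big| . $$
The centraliser of $X$ in $\fg$ is the \'etale algebra $F[X]$. The Cartan subspace through $X$ is $\fc=F[X]\cap\fs$, and we write $\fc_\reg:=\fc\cap\fs_\rs$. The centraliser of $X$ in $H$ is the torus $H_X=(F[X]\cap\fh)^\times$. The character $\eta$ is trivial on it: in the first case, $X$ conjugates the two components of an element of $H_X$ into each other.

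We call $X$, or $\fc$, \emph{$M$-elliptic} if $p_1,\dots,p_r$ are the primitive idempotents of $F[X]\cap\fh$. This means that $A_M$ is the maximal split subtorus of $H_X$. We then require $\vol(A_M\bs H_X)=1$, and we transport this measure to the conjugates of $H_X$. Let $\mst_\el(\fm\cap\fs)$ be a set of representatives for the $M_H$-classes of $M$-elliptic Cartan subspaces, and $W(M_H,\fc)$ the quotient of the normaliser of $\fc$ in $M_H$ by its centraliser.

By \cite[pp. 105--106]{RR}, there are finitely many classes of Cartan subspaces. For each of them, the map
\begin{equation}\label{cover}
 (H_X\bs H)\times\fc_\reg\to\fs_\rs,\qquad(x,X)\mapsto x^{-1}Xx,
\end{equation}
is a finite covering of an open and closed subset. Its Jacobian is $|D^\fs(X)|$ for a suitable Haar measure on $\fc$, which we fix. Let $\Gamma$ be the disjoint union of the sets $\fc_\reg$ in \eqref{gamma}, with the measure defined there. Then
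\begin{equation}\label{weyl}
 \int_\fs f(Z)\,dZ=\int_\Gamma|D^\fs(X)|\int_{H_X\bs H}f(x^{-1}Xx)\,dx\,dX .
\end{equation}
To check the coefficients, let $e_1,\dots,e_r$ be the primitive idempotents of $F[X]\cap\fh$ for some $X\in\fs_\rs$. The $\Delta$-module $e_i\Delta^n$ is free, say of rank $n_i$; in the first case this holds because $X$ exchanges its two components. The pairs formed by some $M\in\msl$ and an elliptic $M_H$-orbit in $\Ad(H)X$ correspond bijectively to the tuples of diagonal $0$-$1$ matrices conjugate to $(e_1,\dots,e_r)$. So there are $n!/\prod n_i!=|W^G|/|W^M|$ of them, as required.

For $L\in\msl$, the space $\Gamma^L$ is, up to a null set, the part of $\Gamma$ where $M(X)\subseteq L$. On each Cartan subspace the two measures are proportional.

\subsection{Two estimates}

\begin{lem}\label{height}
Let $\Omega\subseteq\fs$ be compact and let $\fc$ be an $M$-elliptic Cartan subspace. If $X\in\fc_\reg$ and $x\in H$ satisfy $x^{-1}Xx\in\Omega$, then $\|X\|\ll1$, and $\sigma(ax)\ll\ell(X)$ for some $a\in A_M$.
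\end{lem}

\begin{proof}
Write $X=\sum\lambda_i\pi_i$, where the $\pi_i$ are the primitive idempotents of $F[X]\otimes\ov F$. They have rank one and depend only on $\fc$. The $\lambda_i$ are eigenvalues of an element of $\Omega$, so they are bounded.

Extend the sup norm to $\fg\otimes\ov F$. The group generated by $\mathrm{Gal}(\ov F/F)$ and $\vartheta$ preserves the norm, fixes $x$ and permutes the $\pi_i$. Hence $\|x^{-1}\pi_i\|$ is constant along each orbit. The orbit sums are $p_1,\dots,p_r$ by ellipticity. Replacing $x$ by a suitable $ax$, we may thus assume that $1\leq\|x^{-1}\pi_i\|\leq q$ for all $i$. Then $\|x^{-1}\|\leq q$. Since $\pi_i$ has rank one,
$$ \|\pi_ix\|\leq\|x^{-1}\pi_i\|\,\|\pi_ix\|\ll\|x^{-1}\pi_ix\|=\Big\|\prod_{j\neq i}\frac{x^{-1}Xx-\lambda_j}{\lambda_i-\lambda_j}\Big\|\ll|D^\fs(X)|^{-1}. $$
Summing over $i$ gives $\|x\|\ll|D^\fs(X)|^{-1}$.
\end{proof}

For $\Omega\subseteq\fs$ compact, define an $H$-invariant function on $\fs_\rs$ by
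$$ O_\Omega(X):=|D^\fs(X)|^{1/2}\,\vol\{x\in H_X\bs H:x^{-1}Xx\in\Omega\}. $$
By Lemma \ref{height}, it is finite and its restriction to $\Gamma$ has bounded support.

\begin{prop}\label{L2}
For every $N$, the function $\ell^NO_\Omega$ lies in $L^2(\Gamma)$, and $|D^\fs|^{-1/2}\ell^NO_\Omega$ is locally integrable on $\fs$.
\end{prop}

\begin{proof}
By \eqref{weyl}, the integral of the second function over a ball $\Lambda$ is $\int_\Gamma\ell^NO_\Omega O_\Lambda$. So it is enough to show that $\int_\Gamma\ell^NO_\Lambda^2$ is finite for every ball $\Lambda$ and every $N\geq0$. Put $b:=2n+1$ and $\Lambda_z:=\Lambda\cap z\Lambda z^{-1}$, and consider
$$ S:=\int_H\sigma(z)^{-b}\int_{\Lambda_z}\ell(Z)^{N+b}\,dZ\,dz . $$
Apply \eqref{weyl} with $Z=x^{-1}Xx$, and put $y=xz$. Writing $M=M(X)$, we get
$$ S=\int_\Gamma\ell(X)^{N+b}|D^\fs(X)|\int_{(A_M\bs H)^2}1_\Lambda(x^{-1}Xx)1_\Lambda(y^{-1}Xy)\int_{A_M}\sigma(x^{-1}ay)^{-b}\,da\,dx\,dy\,dX . $$
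The innermost integral is $\gg\ell(X)^{-b}$ by Lemma \ref{height}. Hence $\int_\Gamma\ell^NO_\Lambda^2\ll S$.

We bound $S$ by the Cartan decomposition. In the first case, let $\varpi_1$ be a uniformiser of $D$ and $q_1$ the cardinality of its residue field. The double cosets $KzK$ are represented by $z=(\diag(\varpi_1^{\alpha_i}),\diag(\varpi_1^{\beta_i}))$, with $\alpha,\beta\in\BZ^n$ non-increasing. In the second case, we take $z=\diag(\varpi_1^{\alpha_i})$ for a uniformiser $\varpi_1$ of $\Delta$, let $q_1^2$ be the cardinality of its residue field, and put $\beta:=\alpha$. The group $K\cap zKz^{-1}$ contains $1+\varpi(\fh_\CO\cap z\fh_\CO z^{-1})$. Looking at each matrix entry, we find in both cases
$$ \vol(KzK)\ll q_1^{\sum_{i<j}(\alpha_i-\alpha_j+\beta_i-\beta_j)},\qquad\vol(\Lambda_z)\ll q_1^{-\sum_{i,j}|\alpha_i-\beta_j|}. $$
Since $|\alpha_i-\beta_j|+|\alpha_j-\beta_i|\geq\alpha_i-\alpha_j+\beta_i-\beta_j$, the product of these volumes is $\ll q_1^{-e}$, where $e:=\sum_i|\alpha_i-\beta_i|$.

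Fix $Z_0\in\Lambda\cap\fs_\rs$ which is diagonal in $\Mat_n(B)$. Then $\varpi^eZ_0\in\Lambda_z$. So the discriminant $\prod_{i\neq j}(\lambda_i-\lambda_j)$, written as a polynomial $p$ in an $\CO$-basis of $\Lambda_z$, satisfies $|p|\geq q^{-O(1+e)}$. It is also bounded on $\Lambda$. By Lemma \ref{poly}, the mean of $\ell^{N+b}$ over $\Lambda_z$ is $\ll(1+e)^{N+b}$. Therefore
$$ S\ll\sum_z\sigma(z)^{-b}q_1^{-e}(1+e)^{N+b}\ll\sum_z\sigma(z)^{-b}<\infty, $$
because $z$ runs over part of a lattice of rank at most $2n$.
\end{proof}


\section{\textbf{Weighted orbital integrals}}\label{secwoi}

\subsection{Weight functions}\label{weights}
The group $H$ acts on $V:=\Delta^n$. Put $\nu:=\dim_FV$. Let $M\in\msl$ have idempotents $p_1,\dots,p_r$. For $I\subseteq[r]$, put $p_I:=\sum_{i\in I}p_i$ and $\nu_I:=\dim_Fp_IV$, and write $\nu_i:=\nu_{\{i\}}$. Identify $\fa_M$ with $\BR^r$ in such a way that
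$$ H_M(m)=\big(\nu_i^{-1}\log_q|\det\nolimits_F(m|p_iV)|\big)_i\qquad(m\in M_H). $$
Then $H_M(A_M)=\BZ^r$ and $\fa_G$ is the diagonal. We give $\fa_M/\fa_G$ the measure for which $\BZ^r/\BZ$ has covolume one. The linear forms
$$ z_I(h):=\nu\sum_{i\in I}\nu_ih_i-\nu_I\sum_{i\in[r]}\nu_ih_i $$
are additive in $I$, and the $z_{\{i\}}$ identify $\fa_M/\fa_G$ with the hyperplane of Section \ref{polytopes}.

Let $\msf(M)$ be the set of parabolic subgroups $Q=M_QN_Q$ of $G$ containing $M$, and $\msp(M)$ the subset where $M_Q=M$. Write the Iwasawa decomposition of $x\in H$ as $x=m_Q(x)n_Q(x)k_Q(x)$, with factors in $M_Q\cap H$, $N_Q\cap H$ and $K$. For $P\in\msp(M)$, put $H_P(x):=H_M(m_P(x))$, and let $\ov P$ be the opposite of $P$.

Each $P\in\msp(M)$ corresponds to a maximal chain $I_1\subset\dots\subset I_{r-1}$, such that $P\cap H$ is the stabiliser of the flag $(p_{I_j}V)_j$. The $z_{I_j}$ are positive multiples of the fundamental weights of $P$. They map $\BZ^r/\BZ$ onto a sublattice of $\BZ^{r-1}$, say of index $i_P$. Arthur's function $\theta_P$ is therefore
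\begin{equation}\label{theta}
 \theta_P(\lambda)=i_P\,s_1\cdots s_{r-1}\qquad\text{for }\lambda=\sum_js_jz_{I_j}.
\end{equation}
The weights are
$$ v_M(x,y):=\lim_{\lambda\to0}\sum_{P\in\msp(M)}e^{-\lambda(H_P(y)-H_{\ov P}(x))}\theta_P(\lambda)^{-1},\qquad v_M^G(y):=v_M(1,y). $$
We use the following facts from \cite[\S\S6--8]{Ar1}. The limit exists. The function $v_M^G(y)$ is invariant under $M_H$ on the left and $K$ on the right. It is a homogeneous polynomial of degree $r-1$ in the $H_P(y)$; in particular it is $O(\sigma(y)^n)$, and $v_M^G(1)=0$ if $M\neq G$. Finally, there are locally constant functions $v'_Q$, independent of $M$ and with $v'_G=1$, such that
\begin{equation}\label{product}
 v_M^G(xy)=\sum_{Q\in\msf(M)}v_M^{M_Q}(m_Q(x))\,v'_Q(k_Q(x)y).
\end{equation}

\begin{remark}\label{norm}
We have matched the measures on $A_M$ and $\fa_M$, as is usual for local trace formulae. They are introduced separately in \cite[\S2.5]{Li} but must be understood as matched, since rescaling $\fa_M$ alone multiplies the terms attached to different $M$ by different constants. Also, for the second case the ratio $|W^M|/|W^G|$ is printed inverted in \S5.2 and \S9.2 of the arXiv text of \cite{Li}. We read it as in the Weyl integration formula of that paper. The choices of measures on $H$ and $\fs$ affect both sides of the trace formulae equally.
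\end{remark}

\subsection{Definition and first properties}
For $X\in\fm\cap\fs_\rs$ we have $H_X\subseteq M_H$, and for $f\in\CC_c^\infty(\fs)$ we put
$$ J_M^G(X,f):=|D^\fs(X)|^{1/2}\int_{H_X\bs H}f(x^{-1}Xx)\eta(x)v_M^G(x)\,dx,\qquad\hat J_M^G(X,f):=J_M^G(X,\hat f). $$
For $L\in\msl(M)$, the weight $v_M^L$ is a product over the factors of $L$. Hence $J_M^L(X,\cdot)$ and $\hat J_M^L(X,\cdot)$ are the tensor products of the corresponding distributions for these factors.

\begin{prop}\label{woi}
1) If $f$ is supported in the compact set $\Omega$, then $J_M^G(X,f)\ll\ell(X)^nO_\Omega(X)$ for $X\in\Gamma^M\cap\fs_\rs$. This remains true when the integrand is replaced by its absolute value.

2) For $y\in H$, there are linear maps $f\mapsto f_{Q,y}\in\CC_c^\infty(\fm_Q\cap\fs)$, independent of $M$ and $X$, such that
$$ \eta(y)J_M^G(X,f^y)-J_M^G(X,f)=\sum_{Q\in\msf(M),\,Q\neq G}J_M^{M_Q}(X,f_{Q,y}). $$
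They commute with the Fourier transform, so the same identity holds for $\hat J$. If $f$ is supported in a ball, then $f_{Q,y}$ is supported in the same ball.
\end{prop}

\begin{proof}
1) This follows from Lemma \ref{height}, because $A_{M(X)}\subseteq M_H$.

2) Let $Z\in\fm_Q\cap\fs_\rs$. For a linear automorphism of $\fn_Q$ exchanging $\fn_Q\cap\fh$ and $\fn_Q\cap\fs$, let $j_1$ and $j_2$ be the Jacobians of its restrictions to these two spaces. Two commuting automorphisms of this kind have the same ratio $j_1/j_2$. Now $\ad(Z)$ commutes with left multiplication by $Z$, which commutes with right multiplication by $\tau$. So for $\ad(Z)$ the ratio is independent of $Z$, while $j_1j_2=|D^\fs(Z)|/|D^{\fm_Q\cap\fs}(Z)|$.

The map $u\mapsto u^{-1}Zu-Z=u^{-1}[Z,u-1]$ from $N_Q\cap H$ to $\fn_Q\cap\fs$ is triangular with respect to the distance of a block from the diagonal. It is thus bijective with constant Jacobian $j_1$. Fix $du$ so that $dx=dm\,du\,dk$ in the Iwasawa decomposition $x=muk$. For a Haar measure $dU$ independent of $Z$, we obtain
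\begin{equation}\label{descent}
 |D^\fs(Z)|^{1/2}\int_{N_Q\cap H}f(u^{-1}Zu)\,du=|D^{\fm_Q\cap\fs}(Z)|^{1/2}\int_{\fn_Q\cap\fs}f(Z+U)\,dU .
\end{equation}
For $Z\in\fm_Q\cap\fs$, put
$$ f_{Q,y}(Z):=\int_K\int_{\fn_Q\cap\fs}f(k^{-1}(Z+U)k)\,\eta(k)\,v'_Q(ky)\,dU\,dk . $$
In $J_M^G(X,f^y)$, replace $x$ by $xy$ and insert \eqref{product}. The term $Q=G$ is $\eta(y)J_M^G(X,f)$. By the Iwasawa decomposition and \eqref{descent}, each other term is $\eta(y)J_M^{M_Q}(X,f_{Q,y})$. The claim on supports is clear. The claim on Fourier transforms follows from Fourier inversion, as the orthogonal of $\fn_Q\cap\fs$ in $\fs$ is $(\fm_Q+\fn_Q)\cap\fs$.
\end{proof}


\section{\textbf{Truncation and the noninvariant trace formula}}\label{secnoninv}

\subsection{Statements}
For $f,f'\in\CC_c^\infty(\fs)$, and with $M=M(X)$, put
\begin{equation}\label{defJ}
 J^G(f,f'):=\int_\Gamma|D^\fs(X)|\int_{(A_M\bs H)^2}f(x^{-1}Xx)f'(y^{-1}Xy)\,\eta(x^{-1}y)\,\varepsilon_Mv_M(x,y)\,dx\,dy\,dX .
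\end{equation}

\begin{thm}[Noninvariant trace formula]\label{noninv}
The integral \eqref{defJ} converges absolutely, and $J^G(f,\hat{f'})=J^G(\hat f,f')$.
\end{thm}

The theorem results from the next proposition, which is all that later sections need from this one.

\begin{prop}\label{trunc}
There are $K$-bi-invariant functions $u_T\in\CC_c^\infty(A_G\bs H)$, for $T=1,2,\dots$, with $u_T(x^{-1})=u_T(x)$, and constants $C,N$ with the following property. For $M\in\msl$ and $x,y\in H$, put $\sigma:=\sigma(x)+\sigma(y)$ and
$$ u_{M,T}(x,y):=\int_{A_G\bs A_M}u_T(x^{-1}ay)\,da . $$
Then

1) $u_{M,T}(x,y)=\varepsilon_Mv_M(x,y)$ for $T\geq C\sigma$;

2) $|u_{M,T}(x,y)|\leq C\sigma^N$ for all $T$.
\end{prop}

\subsection{Construction of $u_T$}
Fix a common multiple $\kappa\geq1$ of all the indices $i_P$. We first need a function on $\BZ$ which imitates the characteristic function of the real half-line $(-\infty,0]$.

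\begin{lem}\label{cutoff}
For each integer $t\geq1$, there is a function $\chi_t:\BZ\to\BR$ which equals $1$ for $w\leq t$, vanishes for $w>t+\kappa\nu$, is $O(t^\nu)$, and satisfies
$$ \kappa\sum_{w\equiv b\ (\mathrm{mod}\ \kappa)}\chi_t(w)e^{sw}=\frac1s+O(s^\nu)\qquad(s\to0) $$
for every $b$. The series is continued meromorphically from $\mathrm{Re}(s)>0$.
\end{lem}

\begin{proof}
We may assume that $t-\kappa<b\leq t$. The condition reads
$$ \kappa\sum_{j=1}^\nu\chi_t(b+j\kappa)e^{sj\kappa}=\frac{e^{-sb}}s-\frac\kappa{1-e^{-s\kappa}}+O(s^\nu). $$
The right side is holomorphic at $0$, and its first $\nu$ Taylor coefficients are $O(t^\nu)$. So the $\nu$ unknowns are determined by a linear system with a fixed invertible Vandermonde matrix.
\end{proof}

An $\CO$-basis of $\CO_\Delta$ embeds $H$ in $GL_\nu(F)$ and $K$ in $GL_\nu(\CO)$. Let $\|\wedge^kg\|$ be the largest absolute value of a $k\times k$ minor of a matrix $g$. For $g\in H$ and $0\leq k\leq\nu$, put
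$$ \mu_k(g):=\nu\log_q\|\wedge^kg\|-k\log_q|\det g|\in\BZ,\qquad t_k:=Tk(\nu-k), $$
and define
$$ u_T(g):=\prod_{k=1}^{\nu-1}\chi_{t_k}(\mu_k(g)). $$
This function is invariant under $A_G$ and bi-invariant under $K$. Its support is compact modulo $A_G$, because $\mu_1$ is bounded on it. Jacobi's formula for the minors of an inverse gives $\mu_k(g^{-1})=\mu_{\nu-k}(g)$, so $u_T(g^{-1})=u_T(g)$.

Fix $M$, $x$ and $y$. For $I\subseteq[r]$, put
$$ c_I:=\nu\log_q\|\wedge^{\nu_I}(x^{-1}p_Iy)\|-\nu_I\log_q|\det(x^{-1}y)| . $$
This is an integer of size $O(\sigma)$. The matrix $\wedge^{\nu_I}p_I$ has a single nonzero entry, so the norm here is the product of $\|\wedge^{\nu_I}(x^{-1}p_I)\|$ and $\|\wedge^{\nu_I}(p_Iy)\|$. Suppose that $I$ belongs to the chain of $P$. Then $P\cap H$ stabilises the image of $p_I$ and $\ov P\cap H$ its kernel. The two factors are thus $|\det(m_P(x)|p_IV)|^{-1}$ and $|\det(m_{\ov P}(y)|p_IV)|$, whence
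\begin{equation}\label{cI}
 c_I=-z_I\big(H_P(x)-H_{\ov P}(y)\big).
\end{equation}

\begin{lem}\label{geom}
Suppose that $T\geq C\sigma$ with $C$ large enough. Let $t'_0=t'_\nu=0$ and $t_k\leq t'_k\leq t_k+\kappa\nu$ for $0<k<\nu$. For $a\in A_M$ and $h=H_M(a)$, the following conditions are equivalent:

(1) $\mu_k(x^{-1}ay)\leq t'_k$ for all $k$;

(2) $z_I(h)+c_I\leq t'_{\nu_I}$ for all $I$.
\end{lem}

\begin{proof}
Put $g=x^{-1}ay$. Let $m_k$ be the largest of $\mu_k(g)$ and the numbers $z_I(h)+c_I$ with $\nu_I=k$. Then $m_0=m_\nu=0$ and $m_k=\mu_k(a)+O(\sigma)$. List the numbers $h_i$, with multiplicities $\nu_i$, in non-increasing order, and let $\gamma_k$ be the difference between the $k$-th and the next. For $0<k<\nu$, call $k$ \emph{wide} if $\nu\gamma_k\geq T$.

The second difference of the sequence $m_k-t'_k$ at $k$ is $2T-\nu\gamma_k+O(\sigma)$. It is positive if $k$ is not wide. So the maximum of this sequence is attained at $0$, at $\nu$, or at a wide index.

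If $k$ is wide, the first $k$ numbers of the list come from a set of blocks $I$ with $\nu_I=k$. We have $\wedge^ka=\alpha(\wedge^kp_I+R)$ with $\alpha=\det(a|p_IV)$ and $\|R\|\leq q^{-T/\nu}$. Multiplication by $\wedge^kx^{-1}$ and $\wedge^ky$ changes norms by factors $q^{O(\sigma)}$. The ultrametric inequality therefore gives $\mu_k(g)=z_I(h)+c_I$. Any other $J$ with $\nu_J=k$ has $z_J(h)\leq z_I(h)-T$. Hence $m_k=\mu_k(g)=z_I(h)+c_I$.

Thus either condition implies $m_k\leq t'_k$ for wide $k$, hence for all $k$, and this implies both conditions.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{trunc}]
1) We have $\chi_t(w)=\sum_{t'\geq w}\rho_t(t')$, where $\rho_t(t'):=\chi_t(t')-\chi_t(t'+1)$ is supported in $[t,t+\kappa\nu]$ and has total sum $1$. Let $\Pi(t')\subseteq\fa_M/\fa_G$ be the polytope defined by condition (2) of Lemma \ref{geom}. By that lemma, $u_{M,T}(x,y)$ is the value at $\lambda=0$ of
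\begin{equation}\label{gen}
 \sum_{t'_1,\dots,t'_{\nu-1}}\ \prod_k\rho_{t_k}(t'_k)\sum_{h\in\Pi(t')\cap(\BZ^r/\BZ)}e^{\lambda(h)}.
\end{equation}
The numbers $b_I:=t'_{\nu_I}-c_I=T\nu_I(\nu-\nu_I)+O(\sigma)$ satisfy \eqref{submod} for large $C$, since the two sides of \eqref{submod} differ by $2T\nu_{I\setminus J}\nu_{J\setminus I}+O(\sigma)$. So the vertices of $\Pi(t')$ are indexed by $\msp(M)$. Apply Brion's formula and sum over $t'$. The integers $\nu_{I_j}$ along a chain are distinct, so the vertex $P$ contributes to \eqref{gen} the series
$$ \sum_{h\in\BZ^r/\BZ}e^{\lambda(h)}\prod_{j=1}^{r-1}\chi_{t_{\nu_{I_j}}}\big(z_{I_j}(h)+c_{I_j}\big). $$
Write $\lambda=\sum s_jz_{I_j}$ and $w_j=z_{I_j}(h)+c_{I_j}$. By \eqref{cI}, we have $\lambda(h)=\lambda(H_P(x)-H_{\ov P}(y))+\sum s_jw_j$. The vector $w$ runs over $\kappa^{r-1}/i_P$ cosets of $\kappa\BZ^{r-1}$ in $\BZ^{r-1}$. By Lemma \ref{cutoff} and \eqref{theta}, the series equals
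$$ e^{\lambda(H_P(x)-H_{\ov P}(y))}\,\theta_P(\lambda)^{-1}\big(1+O(|\lambda|^{\nu+1})\big). $$
Let $\lambda$ tend to $0$ along a generic line. The error terms disappear, as $\theta_P$ has degree $r-1<\nu$. Now sum over $P$, exchange $P$ and $\ov P$, and use $\theta_{\ov P}=\varepsilon_M\theta_P$. The limit is $\varepsilon_Mv_M(x,y)$.

2) By 1), we may assume that $T\ll\sigma$. Then $u_T\ll\sigma^{\nu^2}$. Moreover, $u_T(x^{-1}ay)\neq0$ forces $\mu_1(a)\ll\sigma$, which leaves $O(\sigma^{r-1})$ values for $H_M(a)$ in $\BZ^r/\BZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noninv}]
Put
$$ J_T(f,f'):=\int_{A_G\bs H}u_T(z)\eta(z)\int_\fs f(Z)f'(z^{-1}Zz)\,dZ\,dz . $$
The Plancherel formula gives $J_T(f,\hat{f'})=J_T(\hat f,f')$. By \eqref{weyl}, $J_T(f,f')$ is the integral \eqref{defJ} with $u_{M,T}$ in place of $\varepsilon_Mv_M$. On the support of the integrand, $u_{M,T}(x,y)\ll\ell(X)^N$ by Proposition \ref{trunc}.2) and Lemma \ref{height}. By Proposition \ref{L2} and dominated convergence, $J_T$ tends to $J^G$.
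\end{proof}


\section{\textbf{Howe's finiteness}}\label{sechowe}

\begin{prop}\label{howe}
Let $\Lambda$ be a ball and $\Sigma$ a bounded subset of $\fm\cap\fs_\rs$. The functions $\hat J_M^G(\cdot,f)$ on $\Sigma$, for $f\in\CC_c^\infty(\Lambda)$, form a finite-dimensional space.
\end{prop}

We need two lemmas. For $Z\in\fs$ of large norm, put $j:=\lceil\frac23\log_q\|Z\|\rceil$ and $K_Z:=1+\varpi^j\fh_\CO$. This is an open subgroup of $K$ on which $\eta$ is trivial. Let $\phi_Z(Y)$ be the mean of $\Psi(\langle k^{-1}Zk,Y\rangle)$ over $k\in K_Z$.

\begin{lem}\label{phase}
Let $Y$ stay in a compact subset of $\fs$, and let $\|Z\|$ be large enough. If $\phi_Z(Y)\neq0$, then $\|[Y,Z]\|\ll\|Z\|^{2/3}$.
\end{lem}

\begin{proof}
For $k=1+U\in K_Z$, we have
$$ \langle k^{-1}Zk,Y\rangle=\langle Z,Y\rangle+\langle U,[Y,Z]\rangle+O(q^{-2j}\|Z\|). $$
The error lies in the kernel of $\Psi$. So $\phi_Z(Y)$ is a multiple of the mean of the character $U\mapsto\Psi(\langle U,[Y,Z]\rangle)$ of $\varpi^j\fh_\CO$. As $[Y,Z]\in\fh$, this character can be trivial only if $\|[Y,Z]\|\ll q^j$.
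\end{proof}

\begin{lem}\label{contract}
Let $\xi\in\fs$ be nilpotent. There is $a\in H$ such that $\|a\xi a^{-1}\|\leq q^{-1}\|\xi\|$, and $\|aYa^{-1}\|\leq\|Y\|$ for every $Y\in\fs$ commuting with $\xi$.
\end{lem}

\begin{proof}
The kernel of $\xi^i$ on $B^n=V\oplus V\tau$ has the form $V_i\oplus V_i\tau$, where the $V_i$ are $\Delta$-submodules of $V$. The filtration $(V_i\cap\CO_\Delta^n)_i$ of $\CO_\Delta^n$ has torsion-free quotients, so it splits. Let $e_i\in\fh_\CO$ be the projectors of a splitting, and put $a:=\sum\varpi^{-i}e_i$. Then $aYa^{-1}=\sum_{i,j}\varpi^{j-i}e_iYe_j$. If $Y$ commutes with $\xi$, it preserves the kernels, so only terms with $i\leq j$ occur. If $Y=\xi$, only terms with $i<j$ occur.
\end{proof}

\begin{proof}[Proof of Proposition \ref{howe}]
Consider the functions $\hat J_M^L(\cdot,f)$ on $\Sigma$, for $L\in\msl(M)$, $L\neq G$ and $f\in\CC_c^\infty(\Lambda\cap\fl)$. By induction on $n$ and by taking tensor products, they span a finite-dimensional space. For $f\in\CC_c^\infty(\Lambda)$, let $\Theta(f)$ be the class of $\hat J_M^G(\cdot,f)$ modulo this space. Proposition \ref{woi}.2) gives
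\begin{equation}\label{almost}
 \Theta(f^y)=\eta(y)\Theta(f)\quad\text{whenever $f$ and $f^y$ lie in }\CC_c^\infty(\Lambda).
\end{equation}
The characters $\psi_Z:=1_\Lambda\Psi(\langle Z,\cdot\rangle)$ span $\CC_c^\infty(\Lambda)$, and $\hat\psi_Z$ has support $-Z+\Lambda^\perp$, where $\Lambda^\perp$ is the dual lattice. Let $\CC_R$ be the space of $f\in\CC_c^\infty(\Lambda)$ such that $\hat f$ is supported in $\|Z\|\leq q^R$. It has finite dimension, and for large $R$ it is spanned by the $\psi_Z$ with $\|Z\|\leq q^R$. It suffices to show that $\Theta(\CC_R)=\Theta(\CC_{R-1})$ for all large $R$.

If this fails, there are $Z_i$ with $\|Z_i\|=q^{R_i}\to\infty$ and $\Theta(\psi_{Z_i})\notin\Theta(\CC_{R_i-1})$. We may assume that $\varpi^{R_i}Z_i$ tends to some $\xi$ of norm $1$. Since $\Theta(\psi_{Z_i})\neq0$, the set $-Z_i+\Lambda^\perp$ meets $\Ad(H)\Sigma$, on which eigenvalues are bounded. Hence $\xi$ is nilpotent. Choose $a$ as in Lemma \ref{contract}, and put $f_i:=1_\Lambda\phi_{Z_i}$. This is the mean of the $K_{Z_i}$-conjugates of $\psi_{Z_i}$, so $\Theta(f_i)=\Theta(\psi_{Z_i})$ by \eqref{almost}.

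By Lemma \ref{phase}, $[Y,\xi]$ tends to $0$ uniformly for $Y$ in the support of $f_i$. So such a $Y$ is at distance $o(1)$ from an element of $\Lambda$ commuting with $\xi$, and $aYa^{-1}\in\Lambda$ for large $i$. On the other hand, every $Z$ in the support of $\hat f_i$ has the form $-\varpi^{-R_i}(\xi+o(1))$, so $\|aZa^{-1}\|\leq q^{R_i-1}$ for large $i$. Together these facts say that $(f_i)^{a^{-1}}\in\CC_{R_i-1}$. By \eqref{almost}, this contradicts the choice of $Z_i$.
\end{proof}


\section{\textbf{Representability by a symmetric kernel}}\label{secrep}

Define $\Phi_T$ by \eqref{defPhi}. It is locally constant on $\fs_\rs\times\fs_\rs$, and the change of variables $x\mapsto x^{-1}$ shows that
\begin{equation}\label{sym}
 \Phi_T(X,Y)=\Phi_T(Y,X).
\end{equation}

\begin{prop}[Representability]\label{repr}
1) The limit $\Phi(X,Y):=\lim_{T\to\infty}\Phi_T(X,Y)$ exists for all $X,Y\in\fs_\rs$. It is symmetric, and locally constant in each variable.

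2) For fixed $X$, the function $\Phi(X,\cdot)$ is square-integrable on bounded subsets of $\Gamma$, and $\Phi(X,\cdot)|D^\fs|^{-1/2}$ is locally integrable on $\fs$.

3) If $X$ is $M$-elliptic and $f\in\CC_c^\infty(\fs)$, then
$$ \hat J_M^G(X,f)=\varepsilon_M\int_\fs f(Y)\Phi(X,Y)|D^\fs(Y)|^{-1/2}dY . $$
\end{prop}

\begin{proof}
Fix $X\in\fs_\rs$ and a ball $\Lambda$. Put
$$ g(Z):=\int_K\eta(k)\Psi(\langle k^{-1}Zk,X\rangle)\,dk . $$
We claim that, on $\Ad(H)\Lambda$, the function $g$ vanishes outside some ball $\Omega$. For large $\|Z\|$, we have $g(Z)=\int_K\eta(k)\phi_{k^{-1}Zk}(X)\,dk$. If the claim failed, Lemma \ref{phase} would give $Z_i\in\Ad(H)\Lambda$ with $\|Z_i\|\to\infty$ and $\|[X,Z_i]\|=o(\|Z_i\|)$. Rescaled to norm one, a subsequence would tend to a nonzero nilpotent element commuting with $X$. The \'etale algebra $F[X]$ has no such element.

Let $Y\in\Lambda\cap\fs_\rs$. Write $Y=y^{-1}Y_0y$ with $Y_0\in\Gamma$, and put $L=M(Y_0)$. By \eqref{sym} and the right $K$-invariance of $u_T$,
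\begin{align*}
 \frac{\Phi_T(X,Y)}{|D^\fs(X)|^{1/2}|D^\fs(Y)|^{1/2}}&=\int_{A_G\bs H}u_T(x)\eta(x)g(x^{-1}Yx)\,dx\\
 &=\eta(y)\int_{A_L\bs H}u_{L,T}(y,x)\eta(x)g(x^{-1}Y_0x)\,dx .
\end{align*}
Only those $x$ with $x^{-1}Y_0x\in\Omega$ contribute. By Lemma \ref{height}, we may modify $x$ and $y$ by $A_L$ so that $\sigma(x),\sigma(y)\ll\ell(Y)$. Proposition \ref{trunc} now shows that $\Phi_T(X,Y)$ is independent of $T$ for $T\geq C'\ell(Y)$, and that
\begin{equation}\label{dom}
 |\Phi_T(X,Y)|\leq C'\ell(Y)^NO_\Omega(Y)\qquad\text{for all }T,
\end{equation}
where $C'$ depends only on $X$ and $\Lambda$. The first fact gives 1). The second gives 2), by Proposition \ref{L2}.

Finally, let $X$ be $M$-elliptic and let $f$ be supported in $\Lambda$. Directly from \eqref{defPhi},
$$ \int_\fs f(Y)\Phi_T(X,Y)|D^\fs(Y)|^{-1/2}dY=|D^\fs(X)|^{1/2}\int_{A_M\bs H}\hat f(x^{-1}Xx)\eta(x)u_{M,T}(1,x)\,dx . $$
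On the right, $x$ stays in a compact set independent of $T$. So the right side equals $\varepsilon_M\hat J_M^G(X,f)$ for large $T$. On the left, \eqref{dom} and Proposition \ref{L2} allow us to pass to the limit. This proves 3).
\end{proof}

\begin{coro}\label{HS}
The function $\Phi$ is square-integrable on bounded subsets of $\Gamma\times\Gamma$.
\end{coro}

\begin{proof}
Let $\fc$ be $M$-elliptic and let $\Lambda$ be a ball. Apply Proposition \ref{howe} to $\Sigma=\fc_\reg\cap\Lambda$. The dual of a finite-dimensional space of functions has a basis of evaluations. So there are finitely many $X_i\in\Sigma$ and $f_i\in\CC_c^\infty(\Lambda)$ such that
$$ \hat J_M^G(X,f)=\sum_i\hat J_M^G(X,f_i)\,\hat J_M^G(X_i,f)\qquad(X\in\Sigma,\ f\in\CC_c^\infty(\Lambda)). $$
By Proposition \ref{repr}, $\Phi(X,Y)=\sum_iJ_M^G(X,\hat f_i)\,\Phi(X_i,Y)$ on $\Sigma\times(\Lambda\cap\fs_\rs)$. The first factors are square-integrable by Propositions \ref{woi}.1) and \ref{L2}, and the second by Proposition \ref{repr}.2).
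\end{proof}


\section{\textbf{Invariant weighted orbital integrals}}\label{secinv}

For $L\in\msl$, a distribution $\delta$ on $\fl\cap\fs$ is called $\eta$-invariant if $\delta(f^y)=\eta(y)\delta(f)$ for all $y\in L_H$. We say that $\delta$ \emph{has density} $e_\delta$ if $e_\delta$ is locally constant on the regular semi-simple locus of $\fl\cap\fs$, and the function $e_\delta|D^{\fl\cap\fs}|^{-1/2}$ is locally integrable and represents $\delta$. Let $\msd^L$ be the space of $\eta$-invariant distributions having a density which is square-integrable on bounded subsets of $\Gamma^L$. For $\delta\in\msd^L$, the weighted induction of \cite{Wa,Li} is
\begin{equation}\label{ind}
 \Ind_L^G(\delta)(f):=\int_{\Gamma^L}J_L^G(Y,f)\,e_\delta(Y)\,dY .
\end{equation}
By Propositions \ref{woi}.1) and \ref{L2}, it converges absolutely as a double integral. By \eqref{weyl}, we have $\Ind_G^G(\delta)=\delta$.

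\begin{lem}\label{vanish}
The distribution $\Ind_L^G(\delta)$ has a density. If $L\neq G$, this density vanishes on $\Gamma$.
\end{lem}

\begin{proof}
Push the double integral \eqref{ind} forward along the coverings \eqref{cover}. The density at $Z\in\fs_\rs$ is then a linear combination, over the Cartan subspaces $\fc$ occurring in $\Gamma^L$, of the finite sums
$$ \sum_{\{(x,Y):\ Y\in\fc_\reg,\ x\in H_Y\bs H,\ x^{-1}Yx=Z\}}\eta(x)\,v_L^G(x)\,e_\delta(Y). $$
These are locally constant in $Z$. Let $Z\in\Gamma$, and let $p_i$ be the idempotents of $L$. In each term, the $x^{-1}p_ix$ are idempotents of $F[Z]\cap\fh$. As $Z$ is $M(Z)$-elliptic, they are diagonal $0$-$1$ matrices. Hence $x\in L_Hw$ for a permutation matrix $w\in K$, and $v_L^G(x)=v_L^G(1)=0$ if $L\neq G$.
\end{proof}

Let $X\in\fs_\rs$ be $M$-elliptic. As in \cite[\S8]{Li}, the invariant distributions are defined recursively by
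\begin{equation}\label{definv}
 \hat I_M^G(X,\cdot):=\hat J_M^G(X,\cdot)-\sum_{L\in\msl(M),\,L\neq G}\Ind_L^G\big(\hat I_M^L(X,\cdot)\big),\qquad I_M^G(X,\hat f):=\hat I_M^G(X,f).
\end{equation}
In particular, $I_G^G=J_G^G$; this equality is taken as the definition of $I_G^G(X,\cdot)$ for every $X\in\fs_\rs$.

\begin{prop}\label{invker}
The recursion \eqref{definv} is well defined, and $\hat I_M^G(X,\cdot)\in\msd^G$. For $f\in\CC_c^\infty(\fs)$,
$$ \hat I_M^G(X,f)=\varepsilon_M\int_\Gamma\Phi(X,Y)\,J_G^G(Y,f)\,dY . $$
\end{prop}

\begin{proof}
We show that $\delta_L:=\hat I_M^L(X,\cdot)$ lies in $\msd^L$, by induction on $L\in\msl(M)$. Propositions \ref{L2} and \ref{repr} pass to $L$ by taking products over its factors, and the proofs of Proposition \ref{woi} and Lemma \ref{vanish} apply to $L$ without change. We may therefore write the inductive step for $L=G$.

By Proposition \ref{repr} and Lemma \ref{vanish}, $\delta_G$ has a density, and on $\Gamma$ this density is $\varepsilon_M\Phi(X,\cdot)$. In particular it is square-integrable on bounded subsets of $\Gamma$. Applying Proposition \ref{woi}.2) to each term of \eqref{definv}, we find
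$$ \eta(y)\delta_G(f^y)-\delta_G(f)=\sum_{Q\in\msf(M),\,Q\neq G}\Big(\hat J_M^{M_Q}(X,f_{Q,y})-\sum_{M\subseteq L\subseteq M_Q}\Ind_L^{M_Q}(\delta_L)(f_{Q,y})\Big). $$
Every bracket vanishes, by the definition of $\delta_{M_Q}$ and because $\Ind_{M_Q}^{M_Q}(\delta_{M_Q})=\delta_{M_Q}$. Hence $\delta_G\in\msd^G$. The stated formula is the equality $\delta_G=\Ind_G^G(\delta_G)$.
\end{proof}


\section{\textbf{The invariant trace formula}}\label{sectf}

\begin{thm}[Invariant trace formula]\label{inv}
For $f,f'\in\CC_c^\infty(\fs)$, the integral \eqref{defI} converges absolutely and $I^G(f,f')=I^G(f',f)$.
\end{thm}

\begin{proof}
By Proposition \ref{invker},
$$ I^G(f,f')=\int_\Gamma\int_\Gamma\Phi(X,Y)\,J_G^G(Y,f)\,J_G^G(X,f')\,dY\,dX . $$
The two orbital integrals lie in $L^2(\Gamma)$ and have bounded support, by Proposition \ref{L2} and Lemma \ref{height}. So the double integral converges absolutely by Corollary \ref{HS}. Since $\Phi$ is symmetric, Fubini's theorem completes the proof.
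\end{proof}


\begin{thebibliography}{99}

\bibitem{AD} J. D. Adler and S. DeBacker, \emph{Murnaghan-Kirillov theory for supercuspidal representations of tame general linear groups} (Appendix A by R. Huntsinger), J. Reine Angew. Math. 575 (2004), 1--35.

\bibitem{Ar1} J. Arthur, \emph{The trace formula in invariant form}, Ann. of Math. 114 (1981), 1--74.

\bibitem{Ar2} J. Arthur, \emph{A local trace formula}, Publ. Math. IH\'ES 73 (1991), 5--96.

\bibitem{BHS} M. Beck, C. Haase and F. Sottile, \emph{Formulas of Brion, Lawrence, and Varchenko on rational generating functions for cones}, Math. Intelligencer 31 (2009), 9--17.

\bibitem{BK} Y. Benoist and T. Kobayashi, \emph{Tempered reductive homogeneous spaces}, J. Eur. Math. Soc. 17 (2015), 3015--3036.

\bibitem{Br} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 653--663.

\bibitem{BV} M. Brion and M. Vergne, \emph{Lattice points in simple polytopes}, J. Amer. Math. Soc. 10 (1997), 371--392.

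\bibitem{CL} P.-H. Chaudouard and H. Li, \emph{Une formule des traces pour les espaces sym\'etriques. Le cas de Guo-Jacquet}, arXiv:2602.06617.

\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{Guo} J. Guo, \emph{On a generalization of a result of Waldspurger}, Canad. J. Math. 48 (1996), 105--142.

\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups} (notes by G. van Dijk), Lecture Notes in Math. 162, Springer, 1970.

\bibitem{Ho} R. Howe, \emph{The Fourier transform and germs of characters (case of $Gl_n$ over a $p$-adic field)}, Math. Ann. 208 (1974), 305--322.

\bibitem{Ko} R. E. Kottwitz, \emph{Harmonic analysis on reductive $p$-adic groups and Lie algebras}, in Harmonic Analysis, the Trace Formula, and Shimura Varieties, Clay Math. Proc. 4 (2005), 393--522.

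\bibitem{Li} H. Li, \emph{A local trace formula for $p$-adic infinitesimal symmetric spaces: the case of Guo-Jacquet}, arXiv:2105.00087.

\bibitem{Li2} H. Li, \emph{On certain identities between Fourier transforms of weighted orbital integrals on infinitesimal symmetric spaces of Guo-Jacquet}, arXiv:2410.23648.

\bibitem{RR} C. Rader and S. Rallis, \emph{Spherical characters on $\mathfrak p$-adic symmetric spaces}, Amer. J. Math. 118 (1996), 91--178.

\bibitem{Ts} C.-C. Tsai, \emph{On local integrability results for $p$-adic reductive groups}, arXiv:2604.15079.

\bibitem{Wa} J.-L. Waldspurger, \emph{Une formule des traces locale pour les alg\`ebres de Lie $p$-adiques}, J. Reine Angew. Math. 465 (1995), 41--99.

\bibitem{Zh} C. Zhang, \emph{On the smooth transfer for Guo-Jacquet relative trace formulae}, Compos. Math. 151 (2015), 1821--1877.

\end{thebibliography}

\end{document}
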